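\documentclass[11pt,twoside]{article}

\usepackage{amsfonts,amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}[theorem]{Remark}

\def\Gr{{\mathbf G}}
\def\Z{\mathbb{Z}}
\def\F{\mathbb{F}}
\def\E{\mathsf{E}}
\def\FF{\widehat}
\def\le{\leqslant}
\def\ge{\geqslant}

\title{A short proof of the uncertainty principle\\ for convolutions of sets}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{center}
Annotation.
\end{center}

{\it \small
We derive Shkredov's uncertainty principle for convolutions of sets from one application of the Cauchy--Schwarz inequality and the Parseval identity. The proof needs no higher difference sets or higher energies, and it widens the admissible range of the doubling constant $K$ from $\log^2 K=o(\log |A|)$ to $K^2=o(|A|)$.
}

\section{Introduction}

Let $\Gr$ be a finite abelian group of order $N\ge 2$, and let $\FF{\Gr}$ be its group of characters, with the principal character denoted by $0$. We normalize the Fourier transform of $f:\Gr\to\mathbb{C}$ as
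\[
    \FF{f}(\xi)=\sum_{g\in\Gr} f(g)\overline{\xi(g)}\,.
\]
An uncertainty principle is an inequality which constrains $f$ and $\FF{f}$ jointly. The best known one says that the supports of a non--zero function and of its transform have sizes whose product is at least $N$; many others are collected in \cite{WW}.

Shkredov \cite{Sh_unc} found such a principle for the function $x\mapsto |A\cap (A+x)|$, where $A\subseteq\Gr$. Identifying sets with their indicator functions, put
\[
    \rho(A):=\max_{x\neq 0}|A\cap (A+x)|\,,
    \qquad
    M(A):=\max_{\xi\neq 0}|\FF{A}(\xi)|\,.
\]
Write $|A|=\delta N$ and $|A-A|=K|A|$. Then \cite[Theorem 1]{Sh_unc} states that
\begin{equation}\label{f:Sh}
    M^2(A)\rho(A)\ge \frac{|A|^3}{K}\cdot(1-o(1))\,,
\end{equation}
provided $|A|\to\infty$, $\log^2K=o(\log|A|)$ and $K^2\delta=o(1)$. We give a short proof of the following stronger statement.

\begin{theorem}\label{t:main}
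Let $A\subseteq\Gr$ be a non--empty set, $|A|=\delta N$ and $|A-A|=K|A|$. Then
\begin{equation}\label{f:main}
    M^2(A)\rho(A)\ge \frac{|A|^3}{K}\cdot\left(1-\frac{K^2}{|A|}-K^2\delta\right).
\end{equation}
In particular, \eqref{f:Sh} holds whenever $K^2=o(|A|)$ and $K^2\delta=o(1)$.
\end{theorem}

The assumptions of \cite{Sh_unc} give $K=|A|^{o(1)}$ and $K^2/|A|\to 0$, so Theorem \ref{t:main} contains that result in full. The main term is best possible: for a proper non--zero subgroup $A$ one has $K=1$ and $M(A)=\rho(A)=|A|$. Extremal examples with larger $K$ are given in \cite{Sh_unc}.

Here is how the two proofs compare. Both use a scheme of Lev and Shkredov \cite{LS}. The energy $\E(A,A-A)$ is bounded from above by the Parseval identity, and from below by the Katz--Koester inclusion \cite{KK}. The real task is then to show that sumsets $A+X$ are large. In \cite{Sh_unc} this is done through an auxiliary quantity, the size of the $n$-th higher difference set of $A$. It is compared with $\rho(A)$ by means of higher energies, and with $|A+X|$ by means of the generalized triangle inequality of Schoen and Shkredov \cite{SS}. After an application of the H\"older inequality the auxiliary quantity is eliminated, and $n$ is chosen of order $\log_K|A|$. The later paper \cite[Section 3]{Sh_Fourier} follows the same route, and we know of no other published proof.

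We compare $|A+X|$ with $\rho(A)$ directly. The set $A+X$ is a union of translates of $A$, any two of which share at most $\rho(A)$ points. A second moment count bounds such a union from below, and the resulting inequality can be summed as it stands, with no parameter to choose. The count itself is classical. It is Corr\'adi's lemma \cite{Corradi} (see \cite[Lemma 2.1]{Jukna}), and for Sidon sets it was used by Ruzsa \cite{Ruzsa}. Applying the Cauchy--Schwarz inequality to the sumsets $A\pm(A\cap(A+x))$ is also a familiar step, see \cite[Section 3]{Sh_energies}, where it leads to the third energy of $A$. Our contribution is the observation that Corr\'adi's lemma, placed in the scheme of \cite{LS}, already gives the sharp bound \eqref{f:Sh}.

The whole proof of Theorem \ref{t:main} consists of Section \ref{sec:def} and the few lines proving Theorem \ref{t:AB}. The rest of the paper shows that the same count handles the variants of \eqref{f:Sh} considered in \cite[Theorems 4, 7, 8]{Sh_unc}. We do not treat \cite[Theorem 10]{Sh_unc}, which concerns additive energy in place of doubling.

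\section{Definitions and notation}\label{sec:def}

For $A\subseteq \Gr$ and $x\in\Gr$ write $A_x=A\cap(A+x)$. Thus $|A_x|$ counts the representations of $x$ as a difference of two elements of $A$, and
\begin{equation}\label{f:sum}
    \sum_x|A_x|=|A|^2\,.
\end{equation}
If $b$ and $b-x$ lie in $B$, then for every $a\in A$ both $a+b$ and $a+b-x$ lie in $A+B$. This is the Katz--Koester inclusion
\begin{equation}\label{f:KK}
    A+B_x\subseteq (A+B)_x\,.
\end{equation}
The {\it additive energy} of sets $B,S\subseteq\Gr$ is $\E(B,S):=\sum_x|B_x||S_x|$. The function $x\mapsto|B_x|$ has Fourier transform $|\FF{B}|^2$. Using the Parseval identity, separating $\xi=0$ and recalling that $\sum_\xi|\FF{S}(\xi)|^2=N|S|$, we get
\begin{equation}\label{f:Par}
    \E(B,S)=\frac1N\sum_\xi|\FF{B}(\xi)|^2|\FF{S}(\xi)|^2\le \frac{|B|^2|S|^2}{N}+M^2(B)|S|\,.
\end{equation}

Our only other tool is Corr\'adi's lemma for translates of a set.

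\begin{lemma}\label{l:C}
Let $A,X\subseteq\Gr$ and $\rho=\rho(A)$. Then
\[
    |A|^2|X|\le |A+X|\cdot(\rho|X|+|A|-\rho)\,.
\]
\end{lemma}

\begin{proof}
We may assume that $X\ne\emptyset$. Let $r(y)$ be the number of $t\in X$ with $y\in A+t$. Then $r$ is supported on $A+X$, $\sum_y r(y)=|A||X|$, and
\[
    \sum_y r^2(y)=\sum_{t,t'\in X}|(A+t)\cap(A+t')|\le |A||X|+\rho|X|(|X|-1)\,.
\]
Now apply the Cauchy--Schwarz inequality $(\sum_y r(y))^2\le|A+X|\sum_y r^2(y)$ and divide by $|X|$.
\end{proof}

Throughout, $\log$ is the natural logarithm and $z_+=\max\{z,0\}$.

\section{The proof of the main result}\label{sec:proof}

It costs nothing to work with two sets. Theorem \ref{t:main} is the case $B=-A$ of the next statement, since $M(-A)=M(A)$.

\begin{theorem}\label{t:AB}
Let $A,B\subseteq\Gr$ be non--empty sets and $S=A+B$. Then
\begin{equation}\label{f:AB}
    M^2(B)\rho(A)\ge\frac{|A|^2|B|^2}{|S|}\cdot\left(1-\frac{|S|^2}{|A||B|^2}-\frac{|S|^2}{|A|N}\right).
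\end{equation}
\end{theorem}

\begin{proof}
Put $\rho=\rho(A)$. By Lemma \ref{l:C} with $X=B_x$ and by \eqref{f:KK}, for every $x\in\Gr$ one has
\begin{equation}\label{f:point}
    |A|^2|B_x|\le \rho|B_x||S_x|+|A||S_x|\,.
\end{equation}
Sum over $x$ using \eqref{f:sum}, and then apply \eqref{f:Par} and the trivial bound $\rho\le|A|$:
\[
    |A|^2|B|^2\le\rho\,\E(B,S)+|A||S|^2\le \rho M^2(B)|S|+\frac{|A||B|^2|S|^2}{N}+|A||S|^2\,.
\]
Dividing by $|S|$ gives \eqref{f:AB}.
\end{proof}

\bigskip

This finishes the proof of Theorem \ref{t:main}. Taking $B=A$ shows that \eqref{f:main} also holds with $K=|A+A|/|A|$.

The quantitative statement \cite[Theorem 4]{Sh_unc} has two parts: an asymmetric bound with a logarithmic error term, which can be of use even for small $B$, and a bound for $M(A-A)$. Both come from Lemma \ref{l:C} by summing over a smaller range of $x$.

\begin{theorem}\label{t:log}
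Let $A,B\subseteq\Gr$ be non--empty sets, $|A|=\delta N$, $|B|=\zeta|A|$, $|A-A|=K|A|$, $|B-B|=K_*|B|$ and $|A+B|=\omega|A-A|$. Then
\begin{equation}\label{f:D}
    M(A-A)\rho^2(A)\ge\frac{|A|^3}{K}\cdot\left(1-\frac{2K^2}{|A|}-K^3\delta\right).
\end{equation}
If $|A|\ge(2K)^8$, then for any $L\ge\max\{2,KK_*/\zeta\}$ one also has
\begin{equation}\label{f:log}
    M^2(B)\rho(A)\ge\frac{|A|^2|B|^2}{|A+B|}\cdot\left(1-\frac{6\log K\cdot\log L}{\log|A|}-(\omega K)^2\delta\right).
\end{equation}
\end{theorem}

\begin{proof}
Let $\rho=\rho(A)$ and $D=A-A$. Use \eqref{f:point} for the pair $A,-A$, noting that $|(-A)_x|=|A_x|\le\rho$ for $x\neq0$. Summation over $x\in D\setminus\{0\}$ gives
\[
    |A|^4-|A|^3\le\rho^2\sum_{x\in D}|D_x|+|A||D|^2\,.
\]
By the Parseval identity,
\[
    \sum_{x\in D}|D_x|=\frac1N\sum_\xi\overline{\FF{D}(\xi)}\,|\FF{D}(\xi)|^2\le\frac{|D|^3}{N}+M(D)|D|\,.
\]
Since $\rho\le|A|$ and $K\ge1$, these two estimates imply \eqref{f:D}.

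Now let $|A|\ge(2K)^8$ and $S=A+B$. By \eqref{f:sum} we have $\rho\ge(|A|^2-|A|)/(|D|-1)>0$, and so
\[
    0\le c:=\frac{|A|}{\rho}-1\le\frac{(K-1)|A|}{|A|-1}\le\frac32(K-1)\,.
\]
For $x\in B-B$, Lemma \ref{l:C} and \eqref{f:KK} give
\[
    \rho|B_x||S_x|\ge|A|^2\cdot\frac{|B_x|^2}{|B_x|+c}\ge|A|^2(|B_x|-c)\,.
\]
Put $u=|B-B|/|B|^2\le1$ and $\eta=\min\{1,cu\}$. Summing over $x\in B-B$, and using that the energy is non--negative, we get $\rho\,\E(B,S)\ge|A|^2|B|^2(1-\eta)$. Together with \eqref{f:Par} and $\rho\le|A|$ this yields
\[
    M^2(B)\rho\ge\frac{|A|^2|B|^2}{|S|}\cdot\left(1-\eta-(\omega K)^2\delta\right).
\]
It remains to check that $\eta\le6\log K\cdot\log L/\log|A|$.

If $u>|A|^{-5/8}$, then $L\ge KK_*/\zeta=Ku|A|\ge|A|^{3/8}$. Hence
\[
    \eta\le\min\left\{1,\tfrac32(K-1)\right\}\le2\log K\le\frac{6\log K\cdot\log L}{\log|A|}\,,
\]
where the middle inequality follows from the concavity of the logarithm and $2\log(5/3)>1$. If $u\le|A|^{-5/8}$, then from $K-1\le K\log K$ and $2K\le|A|^{1/8}$ we get
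\[
    \eta\le\tfrac32K|A|^{-5/8}\log K\le|A|^{-1/2}\log K\le\frac{\log K}{\log|A|}\,.
\]
This suffices because $6\log L\ge6\log2>1$.
\end{proof}

\begin{remark}\rm
In \cite[Theorem 4]{Sh_unc} it is assumed that $|A|\ge(2K\max\{1,\omega\})^8$. Then $2K^2/|A|\le16\log^2(2K)/\log|A|$, so \eqref{f:D} implies the second inequality of that theorem.

The first inequality is printed there as \eqref{f:log} with $L=\zeta KK_*$, a value which Theorem \ref{t:log} allows when $\zeta\ge1$ and $\zeta KK_*\ge2$. Outside this range we prove only the form \eqref{f:log}. The quantity which the H\"older step of \cite{Sh_unc} actually produces is $KK_*/\zeta$, and the printed form fails in two degenerate cases.

First, let $B=\{0\}$ and let $A$ be an interval of fixed large length in $\Z/N\Z$. Then $K>1$ and $\zeta KK_*=K/|A|<1$, so for large $N$ the printed bound would give $\rho(A)>|A|$.

Second, let $A=B=H\setminus\{0\}$, where $H$ is a proper subgroup of order $a+1$ and $\log a>12$. Then $M(A)=a$, $\rho(A)=a-1$ and $K=K_*=1+1/a$. The ratio of $M^2(A)\rho(A)$ to the main term is $1-a^{-2}$, whereas the printed error $12\log^2K/\log a+K^2\delta$ is less than $a^{-2}$ for large $N$. Neither example affects \eqref{f:Sh}.
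\end{remark}

\begin{remark}\rm
Some bound on $K$ in terms of $|A|$ is needed for \eqref{f:Sh}. Let $p\ge5$ be a prime and $A=\{(t,t^2,t^3,t^4):t\in\F_p\}\subseteq\F_p^4$ (compare with the example in \cite[Section 4]{Sh_Fourier}). Then $\rho(A)=1$, $K\le p$ and $K^2\delta\le1/p$. Weil's bound \cite{Weil} gives $M(A)\le3\sqrt p$, so $M^2(A)\rho(A)\le9p$, while $|A|^3/K\ge p^2$. We do not know whether the range $K^2=o(|A|)$ is the widest possible.
\end{remark}

\begin{remark}\rm
The argument of \cite{Sh_unc} also gives an inequality for $\E_k(A):=\sum_y|A_y|^k$, see \cite[Remark 6]{Sh_unc} and \cite[Section 3]{Sh_Fourier}. This is not lost in our approach. For real $k>1$, the second moment in Lemma \ref{l:C} satisfies
\[
    \sum_y|A_y||X_y|\le\E_k^{1/k}(A)\,|X|^{2-1/k}
\]
by the H\"older inequality, \eqref{f:sum} and the bound $|X_y|\le|X|$. Hence $|A+X|\ge|A|^2|X|^{1/k}\E_k^{-1/k}(A)$. Take $X=B_x$, multiply by $|B_x|$ and sum. Since $\sum_x|B_x|^{1+1/k}\ge|B|^{2+2/k}|B-B|^{-1/k}$, the inclusion \eqref{f:KK} gives
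\[
    \E_k(A)\,\E^k(B,A+B)\ge\frac{|A|^{2k}|B|^{2k+2}}{|B-B|}\,,
\]
which is the inequality in question.
\end{remark}

\section{Further generalizations}

Two extensions of $\rho(A)$ are studied in \cite[Theorems 7, 8]{Sh_unc}. For each of them only Lemma \ref{l:C} has to be changed, and the error term is again polynomial.

For $2\le l\le N$ let $\rho_l(A)$ be the largest size of an intersection $(A+t_1)\cap\dots\cap(A+t_l)$ with distinct $t_1,\dots,t_l$. Here the second moment is replaced by the count of K\H{o}v\'ari, S\'os and Tur\'an \cite{KST}.

\begin{theorem}
Let $A\subseteq\Gr$ be a non--empty set, $|A|=\delta N$, $|A-A|=K|A|$ and $2\le l\le N$. Then
\[
    M^{2(l-1)}(A)\rho_l(A)\ge\frac{|A|^{2l-1}}{K^{l-1}}\cdot\left(1-\frac{(l-1)K^2}{|A|}-K^2\delta\right)_+^{l-1}.
\]
\end{theorem}

\begin{proof}
Put $\theta=(\rho_l(A)/|A|)^{1/(l-1)}\le1$. Let $X\neq\emptyset$ and let $r$ be as in Lemma \ref{l:C}. Counting ordered $l$-tuples of distinct elements of $X$, we find that
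\[
    \sum_y r(y)(r(y)-1)\cdots(r(y)-l+1)\le\rho_l(A)|X|^l\,.
\]
Each summand is at least $\varphi(r(y))$, where the function $\varphi(z)=z(z-l+1)_+^{l-1}$ is convex for $z\ge0$. The mean of $r$ on $A+X$ is $\mu=|A||X|/|A+X|$, so Jensen's inequality gives $|A||X|(\mu-l+1)_+^{l-1}\le\rho_l(A)|X|^l$. Thus $\mu\le\theta|X|+l-1$, that is,
\[
    |A||X|\le|A+X|\cdot(\theta|X|+l-1)\,.
\]
This also holds for empty $X$. Take $X=(-A)_x$ and $D=A-A$, apply \eqref{f:KK} and sum over $x$. By \eqref{f:Par},
\[
    |A|^3\le\theta\,\E(A,D)+(l-1)|D|^2\le\theta M^2(A)|D|+\frac{|A|^2|D|^2}{N}+(l-1)|D|^2\,.
\]
Solve for $\theta M^2(A)$ and raise to the power $l-1$.
\end{proof}

\bigskip

Next, let $k=2s\ge2$ and let $sA$ be the $s$-fold sumset of $A$. Denote by $A^{(k)}(x)$ the number of solutions of $x=a_1+\dots+a_s-a'_1-\dots-a'_s$ with all variables in $A$, and put $\rho^{(k)}(A)=\max_{x\neq0}A^{(k)}(x)$. Unlike \cite[Theorem 8]{Sh_unc}, our last result does not involve $|sA-sA|$.

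\begin{theorem}
Let $A\subseteq\Gr$ be a non--empty set, $|A|=\delta N$, $k=2s\ge 2$, and let $|sA\pm A|=K|A|$ for one of the two signs. Then
\[
    M^2(A)\rho^{(k)}(A)\ge\frac{|A|^{k+1}}{K}\cdot\left(1-\frac{K^2}{|A|}-K^2\delta\right).
\]
\end{theorem}

\begin{proof}
Write $\rho=\rho^{(k)}(A)$ and note that $A^{(k)}(x)\le|A|^{k-1}$ for all $x$. Given $X\subseteq\Gr$, let $r(y)$ count the solutions of $y=a_1+\dots+a_s+t$ with $a_i\in A$ and $t\in X$. Then $\sum_y r(y)=|A|^s|X|$ and
\[
    \sum_y r^2(y)=\sum_{t,t'\in X}A^{(k)}(t-t')\le\rho|X|^2+|A|^{k-1}|X|\,.
\]
The Cauchy--Schwarz inequality gives $|A|^k|X|\le|sA+X|\cdot(\rho|X|+|A|^{k-1})$. Take $B=\pm A$, $Q=sA+B$ and $X=B_x$, so that $sA+X\subseteq Q_x$ by \eqref{f:KK}. Summing over $x$ and using \eqref{f:Par} together with $\rho\le|A|^{k-1}$, we obtain
\[
    |A|^{k+2}\le\rho M^2(A)|Q|+\frac{|A|^{k+1}|Q|^2}{N}+|A|^{k-1}|Q|^2\,.
\]
The claim follows on dividing by $|Q|=K|A|$.
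\end{proof}

\end{document}
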